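\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\kk{\mathbf{k}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\CC{\mathcal{C}}
\def\II{\mathcal{I}}
\def\z{\mathsf{Z}}
\def\Pic{\mathsf{Pic}}
\def\Bir{\mathsf{Bir}}
\def\dist{\mathsf{dist}}
\def\deg{\mathsf{deg}}
\def\mcdeg{\mathsf{mcdeg}}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamical degrees and horoballs]{Dynamical degrees, horoballs, and conjugacy classes in the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Cantat proved that a birational transformation of the plane with dynamical degree $\lambda>1$ has a conjugate whose degree is bounded by a polynomial in $\lambda$. We give a short proof of their theorem, based on the classical geometry of rational surfaces, and obtain the linear bound $5183\,\lambda$. The same estimate shows directly that the dynamical degrees of the plane form a well ordered set, which is closed over an uncountable algebraically closed field.
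\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field, of any characteristic, and let $f$ be an element of the Cremona group $\Bir(\PP^2_\kk)$. The degree of $f$ changes when $f$ is conjugated, but the growth rate of the degrees of its iterates does not. This paper is about choosing birational coordinates in which these two numbers are comparable. The guiding principle is borrowed from the modular surface: {\sl a closed geodesic cannot stay inside a cusp}.

\subsection{Dynamical degrees and minimal degrees}

The sequence $\deg(f^n)$ is submultiplicative, and the {\bf dynamical degree} of $f$ is
\begin{equation}\label{eq:lambda}
\lambda(f)=\lim_{n\to\infty}\deg(f^n)^{1/n}=\inf_{n\geq 1}\deg(f^n)^{1/n}.
\end{equation}
One calls $f$ {\bf loxodromic} when $\lambda(f)>1$; in that case $\lambda(f)$ is a Pisot or a Salem number (see \cite{DF}). We write $\Lambda(\PP^2_\kk)$ for the {\bf dynamical spectrum}, that is, the set of values of $\lambda$ on $\Bir(\PP^2_\kk)$, and $\mcdeg(f)$ for the least degree of a conjugate of $f$. Conjugate maps have the same dynamical degree, so $\lambda(f)\leq\mcdeg(f)$. The central result of \cite{BC}, Theorem~C of that paper, goes in the opposite direction.

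\begin{thm}[Blanc and Cantat]\label{thm:BC}
Every loxodromic $f\in\Bir(\PP^2_\kk)$ satisfies
\[
\mcdeg(f)\leq\cosh(18+345\log\lambda(f)).
\]
If $\lambda(f)\geq 10^6$, it also satisfies $\mcdeg(f)\leq 4700\,\lambda(f)^5$.
\end{thm}

We shall prove the following stronger statement.

\begin{thmA}
Let $\kk$ be an algebraically closed field and let $f\in\Bir(\PP^2_\kk)$ be loxodromic. For every real number $t>\lambda(f)$, there is a conjugate $g$ of $f$ such that
\[
\deg(g^n)\leq 5183\; t^n\quad\text{for all } n\geq 1.
\]
In particular, $\lambda(f)\leq\mcdeg(f)\leq 5183\,\lambda(f)$.
\end{thmA}

Both parts of Theorem~\ref{thm:BC} follow, since
\[
5183\,\lambda<\tfrac12 e^{18}\lambda^{345}<\cosh(18+345\log\lambda)
\]
for $\lambda>1$, and $5183\,\lambda<4700\,\lambda^5$ for $\lambda\geq 2$. To our knowledge the linear bound is new. Its exponent is optimal; we have not tried to optimize the constant.

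\subsection{The dynamical spectrum}

Blanc and Cantat combined Theorem~\ref{thm:BC} with Xie's theorem on the semi-continuity of $\lambda$ (see \cite{Xie1}, and \cite{Xie2} for a later proof in all dimensions) to obtain the next result, which is Theorem~D of \cite{BC}.

\begin{thmB}[Blanc and Cantat]
For every algebraically closed field $\kk$, the set $\Lambda(\PP^2_\kk)$ is well ordered. If $\kk$ is uncountable, this set is also closed in $\R$.
\end{thmB}

Because Theorem~A controls all iterates at once, we can derive Theorem~B from it without the semi-continuity theorem.

\subsection{Strategy and earlier work}

The Cremona group acts on a hyperbolic space $\HH$ which contains the class $e_0$ of a line. The primitive integral isotropic classes are the centers of a family of disjoint horoballs in $\HH$. Call a point thick if it lies in none of them. Theorem~A results from two facts about the convex hull of the orbit of $e_0$.
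\begin{enumerate}
\item It contains a thick point that $f$ moves by at most $\log t$. The reason is that a segment cannot pass from one horoball to another without meeting a thick point.
\item All its thick points are at a uniformly bounded distance from the orbit of $e_0$. This is seen by computing one self-intersection on a well chosen surface.
\end{enumerate}

Several ideas come from earlier papers. The space $\HH$ goes back to \cite{Manin, Cantat, BFJ}. The plan of bringing the axis of $f$ close to $e_0$ is that of Blanc and Cantat. They also identified the Jonqui\`eres and Halphen classes $u$ as the obstacles, and used the inequality $u\cdot f(u)\geq 1$ (see \cite[\S\S 5.4, 5.5, 6.2]{BC}). Lonjou \cite{Lonjou} developed the comparison with the modular group: she tiled a convex set containing the orbit of $e_0$ by Voronoi cells and determined which cells meet at infinity. Fact~(2) is a coarse quantitative counterpart of her description. Our horoballs are the analogues of Ford's circles \cite{Ford}. Finally, Lemma~\ref{lem:model} is a version for real classes of the classical reduction of linear systems by elementary transformations, as in the Sarkisov program and in Iitaka's $\sharp$-minimal models (see \cite{CC, MP}).

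What differs from \cite{BC} is the point to which the reduction is applied. There, it is the projection of $e_0$ on the axis of $f$, which may lie deep in a horoball, and it changes after each conjugation. Here we choose a thick point once and for all. As a result we need neither the infinite Weyl group, nor estimates on eigenvectors, nor a criterion for the existence of Jonqui\`eres maps with given base points, nor the lower bound for $\lambda(f)$ by Lehmer's number. From the theory of surfaces we use only the Hodge index theorem, the factorization of birational maps into blow-ups, and the basic properties of Hirzebruch surfaces (see \cite[Chapter V]{Hartshorne}).

\subsection{Organization of the paper}

Section~\ref{sec:models} sets the notation. Facts (1) and (2) are proved in Sections~\ref{sec:horoballs} and~\ref{sec:reduction}, and Theorem~A in \S\ref{par:proofA}. Section~\ref{sec:families} contains the proof of Theorem~B.

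\section{Models, classes, multiplicities}\label{sec:models}

\subsection{The hyperbolic space}

A {\bf model} is a smooth projective surface $X$ together with a birational map $X\dashrightarrow\PP^2_\kk$. Any two models are dominated by a third one. Let $\z$ be the inductive limit of the groups $\Pic(X)$ under pull-back, and set $\z_\R=\z\otimes\R$; no completion is needed. We regard each $\Pic(X)$ as a subgroup of $\z$, so that the canonical class $K_X$ of each model is an element of $\z$. The intersection form is well defined on $\z_\R$ and takes integer values on $\z$. A class is nef (resp. effective) if it is so on some model; a nef class and an effective class have non-negative intersection.

The group $\Bir(\PP^2_\kk)$ permutes the models, by composition with the maps $X\dashrightarrow\PP^2_\kk$. It therefore acts on $\z$, preserving the intersection form; we denote this action by $v\mapsto f(v)$. If $e_0$ is the class of a line in $\PP^2_\kk$, then
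\[
\deg(f)=e_0\cdot f(e_0)=\deg(f^{-1}).
\]
The elements of the orbit of $e_0$ are the {\bf homaloidal classes}. They are exactly the classes of lines on the models that are isomorphic to the plane; in particular, they are nef.

By the Hodge index theorem, the intersection form is negative definite on $x^\perp$ if $x^2>0$, and negative semi-definite on $u^\perp$ if $u\neq 0$ and $u^2=0$. Thus
\[
\HH=\{x\in\z_\R\mid x^2=1,\ x\cdot e_0>0\},\qquad \cosh(\dist(x,y))=x\cdot y,
\]
is a directed union of finite dimensional hyperbolic spaces, on which $\Bir(\PP^2_\kk)$ acts by isometries. The geodesic segment $[x,y]$ consists of the points of $\HH$ that are non-negative combinations of $x$ and $y$.

\subsection{The convex hull of the orbit}

Let $\CC\subset\HH$ be the set of points of $\HH$ that are finite sums $\sum a_jh_j$, with $a_j>0$ and $h_j$ homaloidal. This set is convex and invariant under $\Bir(\PP^2_\kk)$, and its elements are nef.

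\begin{lem}\label{lem:canonical}
Let $x$ be a point of $\CC$. Then $-K_X\cdot x>0$ for every model $X$, and the function $X\mapsto -K_X\cdot x$ reaches a minimum on every non-empty collection of models.
\end{lem}

\begin{proof}
Let $h$ be the class of a line on a model $P\simeq\PP^2_\kk$, and let $X'$ dominate $X$ and $P$. Since $K_{X'}-K_X$ is effective and $h$ is nef,
\[
-K_X\cdot h\geq -K_{X'}\cdot h=-K_P\cdot h=3.
\]
So, if $x=\sum a_jh_j$, each number $-K_X\cdot x$ is a combination of the $a_j$ with positive integer coefficients. A bounded interval contains only finitely many such combinations.
\end{proof}

\subsection{Multiplicities}

Fix $x\in\CC$ and a model $Y$. For $p\in Y$, let $e(p)$ be the class of the exceptional curve of the blow-up of $p$. The {\bf multiplicity} of $x$ at $p$ is $x\cdot e(p)\geq 0$.

Choose a composition of blow-ups $X\to Y$ such that $x\in\Pic(X)\otimes\R$, and let $e_1,\dots,e_N$ be the classes of the total transforms of the exceptional curves. They have self-intersection $-1$, and are orthogonal to each other and to $\Pic(Y)$. We can write
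\begin{equation}\label{eq:decomposition}
x=x_Y-\sum_{i=1}^N m_ie_i,\qquad m_i=x\cdot e_i\geq 0,
\end{equation}
where $x_Y$ is the orthogonal projection of $x$ on $\Pic(Y)\otimes\R$. If $e_i$ lies above $p\in Y$, then $e(p)-e_i$ is effective (possibly zero), so that
\begin{equation}\label{eq:near}
m_i\leq x\cdot e(p).
\end{equation}
Since $K_X=K_Y+\sum e_i$, Lemma~\ref{lem:canonical} gives
\begin{equation}\label{eq:sum}
\sum_{i=1}^N m_i<-K_Y\cdot x.
\end{equation}

\section{Horoballs and loxodromic transformations}\label{sec:horoballs}

\subsection{Isotropic classes and thick points}

If $u\neq0$ and $u^2=0$, the function $x\mapsto x\cdot u$ does not vanish on $\HH$, hence has constant sign. Let $\II$ be the set of integral isotropic classes $u\in\z$ for which this sign is positive. For $u\in\II$, define the {\bf horoball}
\[
B(u)=\{x\in\HH\mid x\cdot u<1/\sqrt2\}.
\]
The Cremona group preserves $\II$, and $f(B(u))=B(f(u))$. A point of $\HH$ is {\bf thick} if it belongs to no $B(u)$. Every element of $\II$ is a positive multiple of a primitive one, whose horoball is at least as large; so a point which is not thick lies in $B(u)$ for some primitive $u$.

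\begin{lem}\label{lem:disjoint}
If $u$ and $v$ are distinct primitive elements of $\II$, then $B(u)$ and $B(v)$ are disjoint.
\end{lem}

\begin{proof}
Given $x\in\HH$, write $u=(x\cdot u)(x+u')$ and $v=(x\cdot v)(x+v')$. The vectors $u'$ and $v'$ lie in the negative definite space $x^\perp$ and have self-intersection $-1$. They are distinct, because $u$ and $v$ are not proportional. Hence $-1<u'\cdot v'\leq 1$, and
\[
0<u\cdot v\leq 2(x\cdot u)(x\cdot v).
\]
Since $u\cdot v$ is an integer, $x\cdot u$ and $x\cdot v$ cannot both be less than $1/\sqrt2$.
\end{proof}

\subsection{A thick point with small displacement}

\begin{pro}\label{pro:thick}
Let $f\in\Bir(\PP^2_\kk)$ be loxodromic and let $t>\lambda(f)$. There is a thick point $y\in\CC$ such that $\dist(y,f(y))\leq\log t$.
\end{pro}

\begin{proof}
Set $d_n=\deg(f^n)$. The first two steps are standard properties of isometries, whose proofs we include for completeness.

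\smallskip
\noindent{\bf Step 1.--} {\sl The map $f$ fixes no element of $\II$.}
Suppose that $f(u)=u$ with $u\in\II$. The vectors $f^{j+1}(e_0)-f^j(e_0)$ then lie in $u^\perp$, where $w\mapsto\sqrt{-w^2}$ is a semi-norm. Adding them for $0\leq j<n$, we get $\sqrt{2d_n-2}\leq n\sqrt{2d_1-2}$. This contradicts $\lambda(f)>1$.

\smallskip
\noindent{\bf Step 2.--} {\sl Some $x\in\CC$ satisfies $\dist(x,f(x))\leq\log t$.}
For $n\geq 1$, the midpoint $x_n=(e_0+f^n(e_0))/\sqrt{2+2d_n}$ belongs to $\CC$, and
\[
2\,x_n\cdot f(x_n)=\frac{d_{n+1}+d_{n-1}+2d_1}{1+d_n}.
\]
If no $x_n$ is suitable, then $d_{n+1}+d_{n-1}+2d_1>(t+t^{-1})d_n$ for all $n\geq1$. Equivalently,
\[
\delta_n>t\,\delta_{n-1},\quad\text{where}\quad \delta_n=d_{n+1}-\frac{d_n}{t}-\frac{2d_1}{t-1}.
\]
If all the $\delta_n$ were $\leq 0$, the sequence $(d_n)$ would be bounded. So $\delta_j>0$ for some $j$, and $d_{n+1}\geq\delta_n\geq t^{n-j}\delta_j$ for $n\geq j$. This contradicts $\lambda(f)<t$.

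\smallskip
\noindent{\bf Step 3.--} Every point $y$ of the segment $[x,f(x)]$ is in $\CC$ and satisfies
\begin{align*}
\dist(y,f(y))&\leq\dist(y,f(x))+\dist(f(x),f(y))\\
&=\dist(y,f(x))+\dist(x,y)=\dist(x,f(x))\leq\log t.
\end{align*}
Suppose that none of these points is thick. The segment is then covered by the horoballs of primitive classes, which are open and pairwise disjoint. Being connected, it lies in a single one, say $B(u)$. Then $f(x)$ belongs to both $B(u)$ and $B(f(u))$. Lemma~\ref{lem:disjoint} gives $f(u)=u$, which Step~1 excludes.
\end{proof}

\section{From thick points to conjugacy classes}\label{sec:reduction}

\subsection{Choice of a model}

On a Hirzebruch surface $Y\simeq\FF_\ell$, $\ell\geq 0$, denote by $F$ the class of a fiber and by $S$ the class of a section with $S^2=-\ell$. Then $F\in\II$, the classes $K_Y$ and $F$ form a basis of $\Pic(Y)\otimes\R$, and
\[
K_Y^2=8,\qquad -K_Y\cdot F=2,\qquad -K_Y\cdot S=2-\ell.
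\]
Thus, if $x_Y=-\mu K_Y+cF$, we have
\begin{equation}\label{eq:FS}
x\cdot F=2\mu,\qquad x\cdot S=c-(\ell-2)\mu.
\end{equation}
The {\bf elementary transformation} at $p\in Y$ blows up $p$ and contracts the strict transform of the fiber through $p$, whose class is $F-e(p)$. It produces another Hirzebruch surface $Y'$. Computing the canonical class of the blow-up in two ways, we get
\begin{equation}\label{eq:elementary}
K_Y+e(p)=K_{Y'}+F-e(p).
\end{equation}

\begin{lem}\label{lem:model}
Let $x$ be a point of $\CC$. There are a model $Y$ and real numbers $\mu>0$ and $c\geq0$ such that
\begin{enumerate}
\item either $Y$ is a Hirzebruch surface and $x_Y=-\mu K_Y+cF$, or $Y$ is a plane, $x_Y=-\mu K_Y$ and $c=0$;
\item $x\cdot e(p)\leq\mu$ for every $p\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Among all models that are Hirzebruch surfaces, choose $Y\simeq\FF_\ell$ with $-K_Y\cdot x$ minimal (Lemma~\ref{lem:canonical}). If $\ell=0$, name the two rulings so that $x\cdot F\leq x\cdot S$. Write $x_Y=-\mu K_Y+cF$; then $2\mu=x\cdot F>0$. For $p\in Y$, minimality and Equation~\eqref{eq:elementary} give
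\[
0\leq (K_Y-K_{Y'})\cdot x=2\mu-2\,x\cdot e(p).
\]
So we are done if $c\geq 0$. By \eqref{eq:FS}, this is the case when $\ell\geq2$, because $x\cdot S\geq0$, and when $\ell=0$, because $x\cdot S\geq x\cdot F$.

Assume now that $\ell=1$ and $c<0$. Contract $S$ to a point $q$ of a plane $P$. The class of a line in $P$ is $S+F$, and $x\cdot(S+F)=3\mu+c$; hence $x_P=-\mu'K_P$ with $\mu'=\mu+c/3$. This number is positive because $x$ and $S+F$ are in $\HH$. The blow-up of any point $p\in P$ is a Hirzebruch surface with canonical class $K_P+e(p)$. By minimality of $Y$,
\[
x\cdot e(p)\leq x\cdot e(q)=x\cdot S=\mu+c<\mu'.
\]
Thus $P$, $\mu'$ and $0$ have the required properties.
\end{proof}

\subsection{Distance to the orbit of $e_0$}

\begin{pro}\label{pro:bounded}
For every thick point $x\in\CC$, there is a homaloidal class $h$ such that $x\cdot h\leq 36\sqrt2$.
\end{pro}

\begin{proof}
Take $Y$, $\mu$ and $c$ as in Lemma~\ref{lem:model}, and set $r=K_Y^2\in\{8,9\}$. When $Y$ is a plane, $c=0$ and the terms containing $F$ are to be omitted. In both cases $-K_Y\cdot x=r\mu+2c$.

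\smallskip
\noindent{\bf Step 1.--} {\sl A bound for $\mu$ and $c$.}
Decompose $x$ as in \eqref{eq:decomposition}, with $N>r$ (blow up more points if necessary), and renumber the $e_i$ so that the $m_i$ are non-increasing. By \eqref{eq:near},
\[
\mu\geq m_1\geq\dots\geq m_N\geq0.
\]
The integral class $u=-K_Y-e_1-\dots-e_r$ is isotropic, and \eqref{eq:sum} reads
\[
x\cdot u>\sum_{i>r}m_i.
\]
In particular $u\in\II$, and $\sum_{i>r}m_i^2\leq m_{r+1}\,(x\cdot u)$. Now intersect $x$ with both sides of the identity
\[
x=cF+\mu u+\sum_{i\leq r}(\mu-m_i)e_i-\sum_{i>r}m_ie_i.
\]
The first sum contributes $\sum_{i\leq r}(\mu-m_i)m_i\geq0$. As $x$ is thick, we obtain
\begin{equation}\label{eq:key}
1\;\geq\; c\,(x\cdot F)+(\mu-m_{r+1})\,(x\cdot u)\;\geq\;\frac{c+\mu-m_{r+1}}{\sqrt2}.
\end{equation}
By \eqref{eq:sum} again, $(r+1)m_{r+1}\leq r\mu+2c$. Multiplying \eqref{eq:key} by $(r+1)\sqrt2$ therefore yields
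\begin{equation}\label{eq:bound}
\mu+(r-1)c\leq(r+1)\sqrt2.
\end{equation}

\smallskip
\noindent{\bf Step 2.--} {\sl Back to the plane.}
If $Y$ is a plane, let $h$ be the class of a line in $Y$. Then $r=9$ and $x\cdot h=3\mu\leq30\sqrt2$.

If $Y\simeq\FF_\ell$ with $\ell\geq1$, perform elementary transformations at $\ell-1$ points $p_j$ lying on distinct fibers and outside the negative section. The result is a surface $\FF_1$ whose negative section has class $S+\sum_j(F-e(p_j))$. Contracting this section, we see that $h=S+\ell F-\sum_je(p_j)$ is homaloidal. Since $x\cdot S\geq0$, Equation~\eqref{eq:FS} gives $(\ell-2)\mu\leq c$, and
\[
x\cdot h\leq x\cdot(S+\ell F)=(\ell+2)\mu+c\leq4\mu+2c.
\]
If $Y\simeq\FF_0$, the projection of this quadric from one of its points $p$ shows that $h=S+F-e(p)$ is homaloidal, and $x\cdot h\leq4\mu+c$. In these last two cases $r=8$, and \eqref{eq:bound} gives $x\cdot h\leq4(\mu+7c)\leq36\sqrt2$.
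\end{proof}

\begin{rem}
In the terminology of \cite{BC}, $F$ is a class of Jonqui\`eres type and $u$ a class of Halphen type. Inequality~\eqref{eq:key} takes the place of the case analysis of \cite[\S6.2]{BC}. We never need $u$ to be nef or effective, so the position of the points that define it plays no role.
\end{rem}

\subsection{Proof of Theorem A}\label{par:proofA}

Define $R>0$ by $\cosh R=36\sqrt2$, so that $\cosh(2R)=2\cdot2592-1=5183$. Proposition~\ref{pro:thick} provides a thick point $y\in\CC$ with $\dist(y,f(y))\leq\log t$. Proposition~\ref{pro:bounded} provides $\varphi\in\Bir(\PP^2_\kk)$ such that $h=\varphi(e_0)$ satisfies $\dist(y,h)\leq R$. By the triangle inequality,
\[
\dist(h,f^n(h))\leq 2R+n\log t.
\]
Hence $g=\varphi^{-1}f\varphi$ satisfies
\[
\deg(g^n)=h\cdot f^n(h)\leq\cosh(2R+n\log t)\leq\cosh(2R)\,t^n=5183\,t^n
\]
for all $n\geq1$. In particular $\mcdeg(f)\leq5183\,t$ for every $t>\lambda(f)$, and so $\mcdeg(f)\leq5183\,\lambda(f)$. This proves Theorem~A, and with it Theorem~\ref{thm:BC}. \qed

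\section{Algebraic families and the dynamical spectrum}\label{sec:families}

In this section we prove Theorem~B. As in \cite[\S7]{BC}, the degree bound reduces the question to a single algebraic family. Set $M=5183$.

\subsection{A parameter space}

The following construction is a variant of the one in \cite{BF}. Fix an integer $D\geq1$. Let $V$ be the set of pairs $(P,Q)$ of triples of forms of degree $D$ in $z=(z_0,z_1,z_2)$ such that
\[
Q\circ P\neq0\quad\text{and}\quad(Q\circ P)\wedge z=0.
\]
It is a locally closed subset of an affine space over $\kk$. For $v=(P,Q)\in V$, the triple $P$ defines a birational transformation $g_v$, whose inverse is defined by $Q$. Every $g\in\Bir(\PP^2_\kk)$ of degree at most $D$ arises in this way: multiply the formulas for $g$ and $g^{-1}$ by $z_0^{D-\deg(g)}$.

\begin{lem}\label{lem:closed}
For every integer $n\geq1$ and every real number $s\geq1$, the set
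$V(n,s)=\{v\in V\mid\deg(g_v^n)\leq s\}$
is Zariski closed in $V$.
\end{lem}

\begin{proof}
The $n$-fold composition $P^{\circ n}$ is a non-zero triple that defines $g_v^n$. So $v\in V(n,s)$ if and only if $T\wedge P^{\circ n}=0$ for some non-zero triple $T$ of forms of degree $\lfloor s\rfloor$. This is a homogeneous linear system in $T$, with coefficients that are polynomial in $v$. The existence of a non-zero solution is expressed by the vanishing of minors.
\end{proof}

For $1<t\leq D/M$, consider the closed set
\[
W(t)=\bigcap_{n\geq1}V(n,Mt^n).
\]
It increases with $t$, and it has the following two properties.
\begin{itemize}
\item[(a)] If $v\in W(t)$, then $\lambda(g_v)\leq t$.
\item[(b)] If $\alpha\in\Lambda(\PP^2_\kk)$ and $1<\alpha<t$, then $\alpha=\lambda(g_v)$ for some $v\in W(t)$.
\end{itemize}
The first one comes from \eqref{eq:lambda}, and the second one from Theorem~A.

\subsection{Decreasing sequences}

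Suppose that $\lambda_1>\lambda_2>\cdots$ is an infinite sequence in $\Lambda(\PP^2_\kk)$. All its terms are larger than $1$. Take $D\geq M\lambda_1$. By (a) and (b), the value $\lambda_{i+1}$ is attained on $W(\lambda_i)$ but not on $W(\lambda_{i+2})$. Thus
\[
W(\lambda_1)\supsetneq W(\lambda_3)\supsetneq W(\lambda_5)\supsetneq\cdots,
\]
which is impossible in the Noetherian space $V$. Hence $\Lambda(\PP^2_\kk)$ is well ordered.

\subsection{Increasing sequences}

Assume that $\kk$ is uncountable, and let $t$ be a real number outside $\Lambda(\PP^2_\kk)$. We have to show that $t$ is not in the closure of $\Lambda(\PP^2_\kk)$. Since the minimum of this set is $1$, we may assume $t>1$. We have just seen that $t$ is not a limit of dynamical degrees from above.

Take $D\geq Mt$. By (a), and because $t\notin\Lambda(\PP^2_\kk)$, every $v\in W(t)$ satisfies $\lambda(g_v)<t$, hence $\deg(g_v^n)<t^n$ for some $n$. So $W(t)$ is covered by the countably many closed sets $V(n,m)$, where $n$ and $m$ are positive integers with $m^{1/n}<t$. Over an uncountable algebraically closed field, an irreducible variety is not a countable union of proper closed subsets. Each irreducible component of $W(t)$ is therefore contained in one of these sets, and finitely many of them, say the $V(n_j,m_j)$, cover $W(t)$. By \eqref{eq:lambda},
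\[
\lambda(g_v)\leq t':=\max_j\, m_j^{1/n_j}<t\quad\text{for all } v\in W(t).
\]
By (b), the interval $]t',t[$ contains no dynamical degree. So $t$ is not a limit from below either, and the proof of Theorem~B is complete. \qed

\end{document}
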